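\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\diag}{diag}

\title{Capelli eigenvalues and products of zonal polynomials\\ as random determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
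The spectrum of the Capelli operators and the multiplication of the spherical polynomials for the supersymmetric pair $(\gl(m|2n),\osp(m|2n))$ are governed by zonal polynomials. We give one formula for both. Form the Kronecker product of a real Gaussian matrix and a quaternionic one, and keep the rows and columns indexed by two sets of boxes. For suitable sets of boxes, the expected Gram determinant of this submatrix is any given Capelli eigenvalue, or any given structure constant of zonal polynomials, up to an explicit normalization.

The formula holds for arbitrary sets of boxes, and attaches to each of them a symmetric function with nonnegative zonal coefficients. We deduce that the product of two Capelli operators dominates their normally ordered product. We also show that the structure constants of the Capelli basis are nonnegative in the two highest degrees.

Finally, we determine the irreducible constituents of the module generated by an arbitrary product of principal minors of a symmetric matrix.
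\end{abstract}

\section{Introduction}

Kostant and Sahi \cite{KS} attached to a multiplicity-free space a natural basis of invariant differential operators, the \emph{Capelli basis}, and asked for its spectrum. For spaces of matrices the eigenvalues are the interpolation Jack polynomials of \cite{Sahi}, \cite{KnopSahi}, \cite{OO}, and their top homogeneous parts are the Jack polynomials $J_\lambda=J_\lambda^{(\alpha)}$. Sahi and Salmasian \cite{SS} carried this theory over to Lie superalgebras. The pair $(\gl(m|n)\times\gl(m|n),\gl(m|n))$ corresponds to $\alpha=1$. The pair $(\gl(m|2n),\osp(m|2n))$ corresponds to the zonal polynomials, $\alpha=2$, or to $\alpha=\frac12$ after transposing partitions.

Much less is known about how these objects multiply. Stanley \cite[Conj.~8.3]{Stanley} conjectured that $\lag J_\lambda J_\mu,J_\nu\rag$ is a polynomial in $\alpha$ with nonnegative integer coefficients. Alexandersson and F\'eray \cite{AF2} extended this conjecture to interpolation Jack polynomials. Their conjecture predicts that a product of Capelli operators is a nonnegative combination of Capelli operators. A product formula has recently been announced for the case where the Littlewood--Richardson coefficient is one \cite{Saf}; see \cite{Mickler} for work on higher multiplicities. For $\alpha=2$, the nonnegativity of $\lag J_\lambda J_\mu,J_\nu\rag$ follows from the theory of Gelfand pairs \cite[Ch.~VII]{Mac}. That argument does not cover the lower order terms in a product of Capelli operators.

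This paper does not prove either conjecture. Its results concern only the values $\alpha\in\{\frac12,1,2\}$, where they hold for all partitions.

To state them for $\alpha=2$, let $x_{ia}$ be standard real Gaussian variables and let $y_{jb}$ be quaternions with four standard Gaussian coordinates divided by $\sqrt2$, all independent. For finite sets of boxes $S$ and $T$, set
\[
M_{S,T}:=\big[\,x_{ia}\,y_{jb}\,\big]_{(i,j)\in S,\ (a,b)\in T}.
\]
Our first main result, Theorem \ref{main}, computes the expectation of the quaternionic determinant $\Det(M_{S,T}^*M_{S,T})$ for all $S$ and $T$. Two special cases are as follows. Let $\lambda\sqcup\mu$ denote two Young diagrams placed in disjoint rows and columns. If $|\lambda|+|\mu|=|\nu|$, then
\begin{equation}\label{intro1}
\lag J_\lambda J_\mu,J_\nu\rag=\E\,\Det\big(M_{\lambda\sqcup\mu,\nu}^*M_{\lambda\sqcup\mu,\nu}\big),
\end{equation}
with no normalizing constant. The Capelli operator $D_\mu$ of \cite{SS} acts on the irreducible summand $V_\lambda$ by the scalar
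\begin{equation}\label{intro2}
|\mu|!\;\frac{\E\,\Det(M_{\lambda,\mu}^*M_{\lambda,\mu})}{\E\,\Det(M_{\mu,\mu}^*M_{\mu,\mu})}.
\end{equation}
The integrands are nonnegative at every point, and no integral over a supergroup is involved.

Our second main result concerns products of Capelli operators. Theorem \ref{fischer} shows that $D_\lambda D_\mu$ minus its top degree part has nonnegative spectrum. Theorem \ref{subtop} shows that each coefficient in the next degree is nonnegative. Both statements are predicted by the conjecture of \cite{AF2}.

Our third main result is Theorem \ref{minors}. It describes the $GL(N)$-module generated by any product of principal minors of a symmetric matrix in terms of a Specht module.

We regard the case $\alpha=1$ of our formula as essentially known, and include it because Theorem \ref{minors} uses it. In that case the determinant in \eqref{intro1} is a form of the semi-invariants of Schofield \cite{Sch} and Belkale \cite{Bel}. Expected squared determinants compute intersection numbers in the work of B\"urgisser and Lerario \cite{BL}. The positivity of the trace of a Young symmetrizer of an arbitrary diagram appears in \cite{AF1}.

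For $\alpha=2$, the expression of a single zonal polynomial as a Gaussian average of minors is due to Kates; see \cite{Tak}. Its expansion over pairs of matchings is close to that of F\'eray and \'Sniady \cite{FS}. Barvinok \cite{Bar} used quaternionic Gaussian determinants to estimate permanents. Products of irreducible spaces of polynomials on symmetric matrices were related to Littlewood--Richardson coefficients by Graham and Hunziker \cite{GH}.

The new idea is to use two \emph{different} division algebras, $\R$ for the rows of a diagram and $\HH$ for its columns. Wick's formula for the real matrix produces the matchings that define a zonal polynomial. Wick's formula for the quaternionic matrix produces the signs that antisymmetrize the columns. The resulting signed sum is the average of a single nonnegative determinant, so matrix inequalities and Zariski density can be applied before averaging.

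The paper is organized as follows. Section \ref{sec-not} fixes notation. Section \ref{sec-F} defines the symmetric function of a diagram, and Section \ref{sec-det} proves the determinant formula. Sections \ref{sec-cap} and \ref{sec-prod} treat the eigenvalues and the products of Capelli operators. Section \ref{sec-min} treats products of principal minors.

\section{Notation}\label{sec-not}

We follow \cite[Ch.~VI.10]{Mac}. Let $\Lambda$ be the ring of symmetric functions over $\R$, with the inner product
\[
\lag p_\rho,p_\sigma\rag=\delta_{\rho,\sigma}\,z_\rho\,\alpha^{\ell(\rho)}.
\]
The adjoint of multiplication by $p_1$ is $\alpha\,\partial/\partial p_1$. The Jack polynomials $J_\lambda$ are obtained by orthogonalizing the monomial functions in any linear extension of the dominance order. They are normalized so that the coefficient of $p_1^{|\lambda|}$ is $1$. Set $j_\lambda:=\lag J_\lambda,J_\lambda\rag>0$. The automorphism $\omega_\alpha:p_r\mapsto(-1)^{r-1}\alpha p_r$ satisfies
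\begin{equation}\label{dual}
\lag\omega_\alpha f,\omega_\alpha g\rag_{1/\alpha}=\lag f,g\rag_\alpha
\quad\text{and}\quad
\omega_\alpha J^{(\alpha)}_\lambda=\alpha^{|\lambda|}J^{(1/\alpha)}_{\lambda'}.
\end{equation}
For a square matrix $A$, we write $f(A)$ for the value of $f\in\Lambda$ at the eigenvalues of $A$.

A \emph{diagram} is a finite subset $S$ of $\{1,2,\ldots\}^2$. The row and column of a box $s$ are denoted by $i(s)$ and $j(s)$, and $S'$ denotes the transpose of $S$. We identify a partition with its Young diagram. Let $R_S$ and $C_S$ be the groups of permutations of $S$ that preserve every row and every column, respectively. We write $S\sqcup T$ for the union of copies of $S$ and $T$ that share no row and no column.

Let $M^\natural$ be the complex matrix obtained from a quaternionic matrix $M$ by replacing each entry $z+w\mathbf j$ with the block
\begin{equation}\label{block}
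\begin{bmatrix}z&w\\-\bar w&\bar z\end{bmatrix}.
\end{equation}
For a Hermitian $d\times d$ matrix $H$, let $\Det H$ be the ordinary determinant in the complex case and the Moore determinant in the quaternionic case. We use three standard facts about the latter \cite{Asl}.
\begin{itemize}
\item[(i)] It is a homogeneous polynomial of degree $d$, and $(\Det H)^2=\det H^\natural$.
\item[(ii)] It is nonnegative when $H$ is positive semidefinite.
\item[(iii)] If $M$ is square, then $\Det(M^*M)=\det M^\natural$.
\end{itemize}

\begin{lem}\label{CB}
Let $M$ be a complex or quaternionic matrix with $d$ columns. For a set $A$ of rows, let $M_A$ be the corresponding submatrix. Then
\[
\Det(M^*M)=\sum_{|A|=d}\Det(M_A^*M_A).
\]
\end{lem}

\begin{proof}
The complex case is the Cauchy--Binet formula. In the quaternionic case, let $m_s$ be the rows of $M$ and set $h(t):=\Det\big(\sum_s t_s\,m_s^*m_s\big)$. Each $(m_s^*m_s)^\natural$ has rank at most two, so $h^2$ has degree at most two in each $t_s$. Hence $h$ is a linear combination of square-free monomials of degree $d$. The coefficient of $\prod_{s\in A}t_s$ is the value of $h$ at the indicator vector of $A$.
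\end{proof}

From now on $\alpha\in\{\frac12,1,2\}$. Let $X=[x_{ia}]$ and $Y=[y_{jb}]$ have independent, centred, rotation invariant Gaussian entries, with $\E|x_{ia}|^2=1$ and $\E|y_{jb}|^2=\alpha$. The entries lie in the following division algebras.
\[
\begin{array}{c|ccc}
\alpha&2&1&\frac12\\ \hline
x_{ia}&\R&\C&\HH\\
y_{jb}&\HH&\C&\R
\end{array}
\]
In each case the entries of $X$ commute with those of $Y$. For diagrams $S$ and $T$, set
\[
M_{S,T}:=\big[x_{ia}y_{jb}\big]_{(i,j)\in S,\,(a,b)\in T}
\quad\text{and}\quad
G_{S,T}:=M_{S,T}^*M_{S,T}.
\]

\section{The symmetric function of a diagram}\label{sec-F}

Let $S$ be a diagram and set $\widetilde S:=S\times\{1,2\}$. For $v=(s,\epsilon)\in\widetilde S$, set $i(v):=i(s)$, $j(v):=j(s)$ and $\epsilon(v):=\epsilon$. A permutation $c$ of $S$ determines the perfect matching
\[
m_c:=\big\{\{(s,1),(c(s),2)\}\,:\,s\in S\big\}
\]
of $\widetilde S$. The union of two perfect matchings $r$ and $m$ consists of alternating cycles of even length. Their half-lengths form a partition $\type(r,m)$ of $|S|$.

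For $\alpha=2$, let $\mathcal R_S$ be the set of all perfect matchings of $\widetilde S$ in which every pair lies in one row. For $\alpha=1$, set $\mathcal R_S:=\{m_r\,:\,r\in R_S\}$.

\begin{dfn}
For $\alpha\in\{1,2\}$, we define
\[
F_S=F_S^{(\alpha)}:=\sum_{c\in C_S}\ \sum_{r\in\mathcal R_S}\sgn(c)\,p_{\type(r,m_c)}.
\]
For $\alpha=\frac12$, we define $F_S^{(1/2)}:=2^{-|S|}\,\omega_2F^{(2)}_{S'}$.
\end{dfn}

Note that $\type(m_r,m_c)$ is the cycle type of $r^{-1}c$. Thus $F_S^{(1)}$ is the cycle index of the Young symmetrizer of $S$.

\begin{lem}\label{basic}
For all diagrams $S$ and $T$, we have
\[
F_{S\sqcup T}=F_SF_T
\quad\text{and}\quad
\frac{\partial F_S}{\partial p_1}=\sum_{s\in S}F_{S\setminus\{s\}}.
\]
The coefficient of $p_1^{|S|}$ in $F_S$ is $1$.
\end{lem}

\begin{proof}
The first identity is immediate from the definition. For the second, suppose first that $\alpha\in\{1,2\}$. Differentiating in $p_1$ amounts to marking a pair $\{(s,1),(c(s),2)\}$ common to $r$ and $m_c$. The boxes $s$ and $c(s)$ then share both a row and a column, so $c(s)=s$. Deleting $s$ gives a sign preserving bijection with the terms of $F_{S\setminus\{s\}}$. The case $\alpha=\frac12$ follows because $\partial_{p_1}\omega_2=2\,\omega_2\partial_{p_1}$. The last assertion follows by differentiating $|S|$ times.
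\end{proof}

Let $I_j:=\{i\,:\,(i,j)\in S\}$. For a square matrix $z$, we set
\begin{equation}\label{fS}
f_S(z):=\prod_j\det\big[z_{ii'}\big]_{i,i'\in I_j}.
\end{equation}

\begin{lem}\label{wish}
Let $\alpha\in\{1,2\}$. Let $U$ be a matrix with $N$ rows whose entries are independent copies of $x_{11}$, with a column $u_i$ for every row $i$ of $S$. Then $F_S(A)=\E f_S(U^*AU)$ for every Hermitian $N\times N$ matrix $A$, assumed real if $\alpha=2$.
\end{lem}

\begin{proof}
Expanding the determinants gives
\[
f_S(U^*AU)=\sum_{c\in C_S}\sgn(c)\prod_{s\in S}u_{i(s)}^*Au_{i(c(s))}.
\]
In the factor indexed by $s$, label the first vector by $(s,1)$ and the second by $(c(s),2)$. The pairings that contribute to Wick's formula are exactly the elements $r$ of $\mathcal R_S$. A cycle of $r\cup m_c$ of length $2k$ contributes $\tr A^k$.
\end{proof}

\section{The determinant formula}\label{sec-det}

\begin{thm}\label{main}
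Let $\alpha\in\{\frac12,1,2\}$. For all diagrams $S$ and $T$,
\[
\E\,\Det G_{S,T}=\big\lag F_S,\,e^{p_1/\alpha}F_T\big\rag.
\]
In particular, $\E\,\Det G_{S,T}=\lag F_S,F_T\rag$ if $|S|=|T|$.
\end{thm}

\begin{proof}
In Steps 1--3 we assume that $|S|=|T|=d$.

\medskip\noindent\textbf{Step 1.}
Let $\alpha=2$. Order $S$ and $T$ arbitrarily, and order $\widetilde S$ and $\widetilde T$ lexicographically. Every bijection $\pi:\widetilde S\to\widetilde T$ then has a sign. Let $y^{\epsilon\eta}$ denote the entries of the block \eqref{block} of a quaternion $y$. Since the $x_{ia}$ are real,
\begin{equation}\label{leib}
\Det G_{S,T}=\det M_{S,T}^\natural
=\sum_\pi\sgn(\pi)\prod_{v\in\widetilde S}x_{i(v),i(\pi v)}\ \prod_{v\in\widetilde S}y_{j(v),j(\pi v)}^{\epsilon(v)\,\epsilon(\pi v)}.
\end{equation}
By Wick's formula, the expectation of the first product is the number of $r\in\mathcal R_S$ such that $\pi(r)\in\mathcal R_T$.

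For an entry $y=z+w\mathbf j$ of $Y$ we have $\E|z|^2=\E|w|^2=1$. Therefore
\[
\E\big[y^{\epsilon\eta}y^{\epsilon'\eta'}\big]=e_{\epsilon\epsilon'}\,e_{\eta\eta'},
\quad\text{where }e_{12}=-e_{21}=1\text{ and }e_{11}=e_{22}=0.
\]
A matching $m$ of $\widetilde S$ thus contributes to the expectation of the second product only if $m=m_c$ and $\pi(m)=m_{c'}$ for some $c\in C_S$ and $c'\in C_T$. List the pairs of $m_c$ as $v_1,v_1',\ldots,v_d,v_d'$, with $\epsilon(v_k)=1$ and $\epsilon(v'_k)=2$. The contribution of $m_c$ is
\[
\delta:=\prod_{k=1}^d e_{\epsilon(\pi v_k)\,\epsilon(\pi v_k')}.
\]

We claim that $\sgn(\pi)\,\delta=\sgn(c)\sgn(c')$. Interchanging two pairs is an even permutation, so the above list, as a rearrangement of $\widetilde S$, has sign $\sgn(c)$. Its image under $\pi$ has sign $\sgn(\pi)\sgn(c)$. Now reverse those pairs of the image for which $\epsilon(\pi v_k)=2$. This multiplies the sign by $\delta$. It produces a list of the same kind for $m_{c'}$, which has sign $\sgn(c')$. The claim follows.

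Taking expectations in \eqref{leib}, we obtain
\[
\E\,\Det G_{S,T}=\sum_{c,\,r,\,c',\,r'}\sgn(c)\sgn(c')\;\#\{\pi\,:\,\pi(r)=r',\ \pi(m_c)=m_{c'}\}.
\]
The last factor counts isomorphisms between two unions of alternating cycles. An alternating cycle of length $2k$ has $2k$ automorphisms. Hence this factor is $z_\rho2^{\ell(\rho)}$ if $\type(r,m_c)=\type(r',m_{c'})=\rho$, and is zero if the two types differ. The sum is therefore $\lag F_S,F_T\rag$.

\medskip\noindent\textbf{Step 2.}
Let $\alpha=1$. Expand $\det M_{S,T}$ and its complex conjugate over bijections $\pi_1,\pi_2:S\to T$. Wick's formula for $X$ counts the $r\in R_S$ with $r':=\pi_2r\pi_1^{-1}\in R_T$. Wick's formula for $Y$ counts the $c\in C_S$ with $c':=\pi_2c\pi_1^{-1}\in C_T$. In every such term, $\sgn(\pi_1)\sgn(\pi_2)=\sgn(c)\sgn(c')$.

For fixed $r,c,r',c'$, the pairs $(\pi_1,\pi_2)$ correspond to the bijections $\pi_1$ that conjugate $r^{-1}c$ to $r'^{-1}c'$. There are $z_\rho$ of them if both permutations have cycle type $\rho$, and none if the types differ. The total is again $\lag F_S,F_T\rag$.

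\medskip\noindent\textbf{Step 3.}
Let $\alpha=\frac12$. Interchanging $X$ and $Y$ shows that $M_{S,T}$ has the same distribution as $\frac12$ times the matrix $M_{S',T'}$ for $\alpha=2$. By Step 1 and \eqref{dual},
\[
\E\,\Det G_{S,T}=4^{-d}\big\lag F^{(2)}_{S'},F^{(2)}_{T'}\big\rag_2=\big\lag F^{(1/2)}_S,F^{(1/2)}_T\big\rag_{1/2}.
\]

\medskip\noindent\textbf{Step 4.}
If $|S|<|T|$, both sides of the theorem vanish. Otherwise set $k:=|S|-|T|$. By Lemma \ref{CB}, the square case and Lemma \ref{basic},
\[
\E\,\Det G_{S,T}=\sum_{A\subseteq S,\ |A|=|T|}\lag F_A,F_T\rag
=\frac1{k!}\big\lag\partial_{p_1}^kF_S,F_T\big\rag
=\frac1{k!\,\alpha^k}\big\lag F_S,p_1^kF_T\big\rag.\qedhere
\]
\end{proof}

\begin{prp}\label{Fjack}
For every partition $\lambda$, we have $F_\lambda=J_\lambda$.
\end{prp}

\begin{proof}
By \eqref{dual} we may assume that $\alpha\in\{1,2\}$. Take $A=\diag(t_1,\ldots,t_N)$ in Lemma \ref{wish}. By the Cauchy--Binet formula, the minor attached to column $j$ is a combination of square-free monomials in the $t_i$ of degree $\lambda'_j$. Hence $F_\lambda$ involves only monomial symmetric functions $m_\kappa$ with
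\[
\kappa_1+\cdots+\kappa_k\le\sum_j\min(k,\lambda_j')=\lambda_1+\cdots+\lambda_k
\quad\text{for all }k.
\]

Next let $\mu\ne\lambda$ be a partition of the same size. Truncate $X$ and $Y$ to large square matrices. Almost surely $X=LU$ and $Y=L'U'$, with $L,L'$ lower triangular and $U,U'$ upper triangular. Then $X\otimes Y=(L\otimes L')(U\otimes U')$. A row of $L\otimes L'$ indexed by a box of $\lambda$ is supported on $\lambda$. A column of $U\otimes U'$ indexed by a box of $\mu$ is supported on $\mu$. Hence $M_{\lambda,\mu}$ has rank at most $|\lambda\cap\mu|<|\lambda|$, and Theorem \ref{main} gives $\lag F_\lambda,F_\mu\rag=0$.

Thus the $F_\lambda$ are triangular and orthogonal. By Lemma \ref{basic} they have the normalization of the $J_\lambda$, so the two families coincide.
\end{proof}

\begin{cor}\label{LR}
For every diagram $S$,
\[
F_S=\sum_{|\nu|=|S|}\frac{\E\,\Det G_{S,\nu}}{j_\nu}\,J_\nu,
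\]
and all coefficients are nonnegative. If $|\lambda^1|+\cdots+|\lambda^k|=|\nu|$, then
\[
\lag J_{\lambda^1}\cdots J_{\lambda^k},J_\nu\rag=\E\,\Det G_{\lambda^1\sqcup\cdots\sqcup\lambda^k,\,\nu}.
\]
\end{cor}

\begin{proof}
Combine Theorem \ref{main}, Proposition \ref{Fjack} and Lemma \ref{basic}.
\end{proof}

\begin{rmk}
The super Jack polynomials are the images of the $J_\lambda$ under a ring homomorphism \cite{SV}. Corollary \ref{LR} therefore also gives their structure constants, and those of the spherical polynomials of \cite{SS}, for all $m$ and $n$.
\end{rmk}

\section{The spectrum of the Capelli operators}\label{sec-cap}

Let $P^*_\mu$ be the shifted Jack polynomial of \cite{OO} with parameter $\theta=1/\alpha$, and set
\[
\binom\lambda\mu:=\frac{P^*_\mu(\lambda)}{P^*_\mu(\mu)}.
\]
This number vanishes unless $\mu\subseteq\lambda$. We use two results from \cite{OO}. First, $j_\mu\binom\lambda\mu$ is a shifted symmetric polynomial in $\lambda$ with top homogeneous part $\alpha^{|\mu|}J_\mu$. Second, the formula for the $\theta$-dimension of a skew diagram can be written as
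\begin{equation}\label{OOf}
\big\lag J_\lambda,e^{p_1/\alpha}J_\mu\big\rag=j_\mu\binom\lambda\mu.
\end{equation}

Let $W$ be $S^2(\C^{m|2n})$ with $\alpha=2$, or $\C^{m|n}\otimes(\C^{m|n})^*$ with $\alpha=1$. The polynomial algebra on $W$ is a direct sum of irreducible modules $V_\lambda$. We index these modules, and the Capelli operators $D_\mu$, by $(m|n)$-hook partitions. By \cite[Sec.~6 and Appendix~B]{SS}, the eigenvalues of $D_\mu$ are values of a shifted super Jack polynomial at Frobenius coordinates. By \cite[Sec.~6]{SV}, these are values of $P_\mu^*$. Explicitly,
\begin{equation}\label{eig}
D_\mu\big|_{V_\lambda}=|\mu|!\binom\lambda\mu.
\end{equation}

\begin{thm}\label{cap}
For all partitions $\lambda$ and $\mu$, and $\alpha\in\{\frac12,1,2\}$,
\[
j_\mu\binom\lambda\mu=\E\,\Det G_{\lambda,\mu}.
\]
Consequently, $D_\mu$ acts on $V_\lambda$ by the scalar \eqref{intro2}.
\end{thm}

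\begin{proof}
The first assertion follows from Theorem \ref{main}, Proposition \ref{Fjack} and \eqref{OOf}. Taking $\lambda=\mu$ gives $j_\mu=\E\,\Det G_{\mu,\mu}$. The second assertion now follows from \eqref{eig}.
\end{proof}

\section{Products of Capelli operators}\label{sec-prod}

For $f\in\Lambda$ and a partition $\rho$, set $f^*(\rho):=\lag J_\rho,e^{p_1/\alpha}f\rag$. By \eqref{OOf}, the functions $J_\nu^*=j_\nu\binom{\cdot}{\nu}$ form a basis of the algebra of shifted symmetric functions. Define real numbers $c^\nu_{\lambda\mu}$ by
\begin{equation}\label{struct}
J^*_\lambda J^*_\mu=\sum_{|\nu|\le|\lambda|+|\mu|}c^\nu_{\lambda\mu}J^*_\nu.
\end{equation}
By \eqref{eig}, the $c^\nu_{\lambda\mu}$ with $\nu$ in the hook are the structure constants of the Capelli basis, up to positive factors. The terms with $\nu$ outside the hook vanish at all hook partitions. Comparing top homogeneous parts shows that the terms with $|\nu|=|\lambda|+|\mu|$ add up to $(J_\lambda J_\mu)^*$. They correspond to the normally ordered product of $D_\lambda$ and $D_\mu$.

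\begin{thm}\label{fischer}
Let $\alpha\in\{\frac12,1,2\}$. For all partitions $\lambda$, $\mu$ and $\rho$,
\[
0\le(J_\lambda J_\mu)^*(\rho)\le J_\lambda^*(\rho)\,J^*_\mu(\rho).
\]
Thus $D_\lambda D_\mu$ minus its top degree part acts on every $V_\rho$ by a nonnegative scalar. In particular, if $|\nu|=|\lambda|+|\mu|$, then
\[
\lag J_\lambda J_\mu,J_\nu\rag\le j_\lambda j_\mu\binom\nu\lambda\binom\nu\mu.
\]
\end{thm}

\begin{proof}
By Theorem \ref{main}, we have $(J_\lambda J_\mu)^*(\rho)=\E\,\Det G_{\rho,\lambda\sqcup\mu}$. The matrix $G_{\rho,\lambda\sqcup\mu}$ is positive semidefinite. Let $G_1$ and $G_2$ be its diagonal blocks indexed by $\lambda$ and $\mu$. Fischer's inequality gives
\[
0\le\Det G_{\rho,\lambda\sqcup\mu}\le\Det G_1\,\Det G_2.
\]
In the quaternionic case, we apply it to $G_{\rho,\lambda\sqcup\mu}^\natural$ and take square roots.

The two parts of $\lambda\sqcup\mu$ share no row and no column. Hence $G_1$ and $G_2$ depend on disjoint sets of columns of $X$, and on disjoint sets of columns of $Y$. They are therefore independent, and are distributed as $G_{\rho,\lambda}$ and $G_{\rho,\mu}$. Taking expectations and using Theorem \ref{cap} completes the proof.
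\end{proof}

The next theorem does not use the determinant formula. Its proof adapts the classical Gelfand pair argument to the first derivatives of spherical functions.

\begin{thm}\label{subtop}
Let $\alpha\in\{\frac12,2\}$. If $|\nu|=|\lambda|+|\mu|-1$, then $c^\nu_{\lambda\mu}\ge0$.
\end{thm}

\begin{proof}
By \eqref{dual} and \eqref{OOf}, the number $\binom\rho\lambda$ is unchanged when we transpose both partitions and invert $\alpha$. So we may assume that $\alpha=2$. Fix $N\ge|\lambda|+|\mu|$.

\medskip\noindent\textbf{Step 1.}
Identify the space of symmetric $N\times N$ matrices with its dual by the trace form. The normal symbol of the Capelli operator $D_\nu$ is a positive multiple of the reproducing kernel of $V_\nu$, hence of $J_\nu(z\xi)$.

In the normal symbol of $D_\lambda D_\mu$, the part of degree $|\lambda|+|\mu|-1$ in $\xi$ consists of the terms with a single contraction. It is a positive multiple of
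\[
\tr\big(\nabla_\xi J_\lambda(z\xi)\,\nabla_zJ_\mu(z\xi)\big).
\]
At $\xi=1$ and $z=\diag(t_1,\ldots,t_N)$, this expression equals
\[
\Gamma:=\sum_{i=1}^Nt_i\,\frac{\partial J_\lambda}{\partial t_i}\,\frac{\partial J_\mu}{\partial t_i}.
\]
By \eqref{eig} with $m=N$ and $n=0$, it suffices to show that $\Gamma$ is a nonnegative combination of zonal polynomials.

\medskip\noindent\textbf{Step 2.}
We recall the following facts from \cite[Ch.~VII.3]{Mac}. The space $(\R^N)^{\otimes2d}$ is an orthogonal direct sum of irreducible $GL(N,\R)$-modules. A summand has a nonzero $O(N)$-fixed vector exactly when its highest weight has the form $2\nu$. This vector is then unique up to a scalar. If it has norm one, its diagonal matrix coefficient is $J_\nu(gg^T)/J_\nu(1^N)$.

It follows that for every $O(N)$-fixed tensor $w$, the function $g\mapsto(w,gw)$ is a nonnegative combination of the functions $J_\nu(gg^T)$. It also follows that there are $O(N)$-fixed tensors $v$ and $v'$ with
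\[
\varphi(g):=J_\lambda(gg^T)=(v,gv)
\quad\text{and}\quad
\varphi'(g):=J_\mu(gg^T)=(v',gv').
\]

\medskip\noindent\textbf{Step 3.}
Let $v_{k,a}$ be the contraction of the $k$-th tensor factor of $v$ with the $a$-th standard basis vector, and define $v'_{l,a}$ in the same way. Then $\partial\varphi/\partial g_{ab}=\sum_k(v_{k,a},gv_{k,b})$, and likewise for $\varphi'$. Hence
\[
\sum_{a,b}\frac{\partial\varphi}{\partial g_{ab}}\,\frac{\partial\varphi'}{\partial g_{ab}}
=\sum_{k,l}(w_{k,l},gw_{k,l}),
\quad\text{where }w_{k,l}:=\sum_av_{k,a}\otimes v'_{l,a}.
\]
Each $w_{k,l}$ is fixed by $O(N)$. The left hand side is invariant under left and right multiplication by $O(N)$. Evaluating it at diagonal matrices shows that it equals $4\,\Gamma(gg^T)$. Step 2 now completes the proof.
\end{proof}

\begin{rmk}
Applied to higher derivatives, Step 3 gives positive expansions of expressions that differ from the corresponding terms of $D_\lambda D_\mu$. We do not know whether $c^\nu_{\lambda\mu}\ge0$ for $\alpha=2$ in all lower degrees. Theorem \ref{fischer} only shows that the sum of all lower order terms in \eqref{struct} is a nonnegative function.
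\end{rmk}

\section{Products of principal minors}\label{sec-min}

The group $GL(N)$ acts on polynomials in a symmetric $N\times N$ matrix $z$, and
\[
\C[z]=\bigoplus_{\ell(\nu)\le N}V_{\nu}.
\]
Here $V_\nu$ is irreducible of highest weight $2\nu$, and its $O(N)$-fixed vectors are the multiples of $J^{(2)}_\nu(z)$. Every product of principal minors of $z$ has the form $f_S$, as in \eqref{fS}, for a diagram $S$ contained in the first $N$ rows.

Let $2S$ be the diagram obtained by repeating every column of $S$ twice. We identify it with $\widetilde S$ through $((i,j),\epsilon)\mapsto(i,2j-2+\epsilon)$. In the group algebra of the symmetric group of $2S$, set
\[
\mathsf a:=\sum_{r\in R_{2S}}r
\quad\text{and}\quad
\mathsf b:=\sum_{c\in C_{2S}}\sgn(c)\,c.
\]
The left ideal generated by $\mathsf{ba}$ is the \emph{Specht module} of $2S$. It contains the irreducible module $[\kappa]$ exactly when $\mathsf{ba}$ acts nontrivially on $[\kappa]$.

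\begin{thm}\label{minors}
Let $S$ be a diagram contained in the first $N$ rows, and let $\nu$ be a partition of $|S|$ with at most $N$ parts. The following statements are equivalent.
\begin{itemize}
\item[\upshape(i)] The zonal polynomial $J^{(2)}_\nu$ occurs in $F^{(2)}_S$.
\item[\upshape(ii)] The $GL(N)$-module generated by $f_S$ contains $V_\nu$.
\item[\upshape(iii)] The Specht module of $2S$ contains $[2\nu]$.
\end{itemize}
\end{thm}

\begin{proof}
Since $\C[z]$ is multiplicity-free, (ii) says that $f_S$ has a nonzero component in $V_\nu$.

(i)$\Rightarrow$(ii). Let $U$ be a standard real Gaussian $N\times N$ matrix. For $f\in V_\kappa$, the polynomial $z\mapsto\E f(U^TzU)$ lies in $V_\kappa$ and is fixed by $O(N)$. It is therefore a multiple of $J_\kappa(z)$. By Lemma \ref{wish}, this averaging sends $f_S$ to $F_S$. So if $J_\nu$ occurs in $F_S$, the component of $f_S$ in $V_\nu$ is nonzero.

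(ii)$\Rightarrow$(iii). Consider the tensor power of $\C^N$ with factors indexed by $\widetilde S$, and the equivariant linear map
\[
\bigotimes_{v\in\widetilde S}e_{k(v)}\longmapsto\prod_{s\in S}z_{k(s,1),\,k(s,2)}.
\]
The tensor $\mathbf e:=\bigotimes_ve_{i(v)}$ is fixed by $R_{2S}$, and this map sends $\mathsf b\mathbf e$ to $\big(\prod_j|I_j|!\big)f_S$. Thus (ii) implies that $\mathsf{ba}\,\mathbf e$ has a nonzero component of highest weight $2\nu$. By Schur--Weyl duality, $\mathsf{ba}$ acts nontrivially on $[2\nu]$.

(iii)$\Rightarrow$(i). On the unitary representation $[2\nu]$, the elements $\mathsf a$ and $\mathsf b$ are positive multiples of orthogonal projections. Since $\mathsf{ba}\ne0$ there, we have $\chi^{2\nu}(\mathsf{ab})>0$. This number equals $\lag F^{(1)}_{2S},s_{2\nu}\rag$, and the Schur function $s_{2\nu}$ is a positive multiple of $J^{(1)}_{2\nu}$. By Corollary \ref{LR} with $\alpha=1$, the determinant $\det M_{2S,2\nu}$ is a nonzero polynomial in the complex entries of $X$ and $Y$.

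Now restrict this polynomial to real $X$, and to matrices $Y$ made of blocks \eqref{block}. These pairs form a real form of the space of all pairs $(X,Y)$, so the restriction is not identically zero. The restriction is $\det M_{S,\nu}^\natural=\Det G_{S,\nu}$ for $\alpha=2$, which is nonnegative everywhere. Its expectation is therefore positive, and (i) follows from Corollary \ref{LR}.
\end{proof}

\end{document}
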